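\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Transfer matrix of nonspherical, anisotropic and elastic scatterers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We express the off-shell transfer matrix of a homogeneous scatterer of arbitrary shape and linear material through its on-shell amplitude at the same frequency. The relation holds for scalar, electromagnetic and elastic waves. For an ellipsoid it reduces to angular integrals with an elementary kernel. For an isotropic elastic sphere we obtain the whole off-shell matrix in closed form.
\end{abstract}
\maketitle

\section{introduction}

In a dense suspension a scattered wave meets the next particle before it reaches the far zone. The Dyson and Bethe-Salpeter equations therefore contain the transfer matrix of one particle, $t_{\bf kk'}$, at momenta which do not obey the dispersion law of the host \cite{Lagendijk}. This {\em off-shell\/} matrix controls the spatial dispersion of the effective medium, and its derivatives enter the transport velocity and the diffusion coefficient \cite{Albada,PL}. Far-zone measurements and the usual multipole methods \cite{Waterman,Pao} supply only the {\em on-shell\/} amplitude.

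Exact off-shell matrices are known for isotropic spheres. Podolsky and Lisyansky \cite{PL} found the scalar matrix as a partial-wave series with one remaining integral. For the equivalent square-well problem a form without integrals goes back to van Leeuwen and Reiner \cite{LR}. The electromagnetic matrix of a dielectric sphere is due to Tsang and Kong \cite{Tsang}. Magnetic contrast was added by Tip \cite{Tip} and by Pellegrini, Thibaudeau and Stout \cite{PTS}, whose closed form is the most general one known to us. All these results rely on separation of variables. For ellipsoids, momentum-space integral equations have been solved numerically \cite{Holt}. For elastic waves the on-shell amplitudes of a sphere are classical \cite{Pao}, but the fully off-shell matrices we are aware of are mean-field or point-like approximations \cite{Margerin}.

In this paper we remove the restrictions to spherical shape, to isotropic material and to scalar or electromagnetic waves. We show that the off-shell matrix of a homogeneous scatterer is an affine function of its on-shell amplitude, Eq.~(\ref{main}). For an ellipsoid we find this function in closed form, Eq.~(\ref{ell}). No further scattering problem has to be solved in order to leave the mass shell. For an isotropic elastic sphere we obtain a formula, Eq.~(\ref{elastic}), which needs no input at all. Finally, we express the momentum derivative of the scalar matrix of an ellipsoid through its far-zone amplitude, Eq.~(\ref{der}). The host is isotropic and lossless throughout, and for scatterers other than isotropic spheres the on-shell amplitude is taken as given.

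Two of our tools are borrowed. The field inside the scatterer is split into a forced plane wave and a source-free part, as in Ref.~\cite{LR} and in the Ewald-Oseen theorem \cite{Born}. The potential of an ellipsoid is reduced to an integral over directions, as in the static and dynamic theories of inclusions \cite{Eshelby,Willis,Michelitsch}.

\section{transfer matrix of a homogeneous scatterer}

Let the scatterer occupy a bounded open set $D$ with a connected exterior and a boundary of zero volume. We denote its characteristic function by $\chi$ and write $\langle F\rangle=\int_DF\,d{\bf r}$. At a frequency $\omega>0$ the wave equation is
\begin{equation}
\left[L(-i\nabla)-B^T(-i\nabla)\,\chi V\,B(-i\nabla)\right]u=\text{source}.
\end{equation}
Here $L({\bf q})$ and $B({\bf q})$ are real polynomial matrices, and the constant complex $N\times N$ matrix $V$ describes the material. The host propagator has the form
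\begin{equation}
L^{-1}({\bf q})=\sum_\alpha\frac{\Pi_\alpha({\bf q})}{q^2-\kappa_\alpha^2},\qquad
\Gamma({\bf q})\equiv BL^{-1}B^T=\sum_\alpha\frac{P_\alpha({\bf q})}{q^2-\kappa_\alpha^2},
\label{host}
\end{equation}
where the wave numbers $\kappa_\alpha>0$ are distinct, $\Pi_\alpha$ and $P_\alpha=B\Pi_\alpha B^T$ are polynomials, and $\Gamma$ is bounded at large real ${\bf q}$. This covers the following cases.

(i) For scalar waves, $L=q^2-\omega^2$ and $\kappa=\omega$. The problem of Ref.~\cite{PL} has $B=P=1$ and $V=\varepsilon\omega^2=\Omega^2-\omega^2$. A density contrast is included by taking $B=(1,{\bf q})^T$.

(ii) For electromagnetic waves, $u=({\bf E},{\bf H})$, $B=1$ and $L=C-\omega$, where $Cu=(-{\bf q}\times{\bf H},{\bf q}\times{\bf E})$. Since $C^3=q^2C$, we have $\kappa=\omega$ and $\Pi=(C^2+\omega C-q^2+\omega^2)/\omega$. The $6\times6$ constitutive matrix of the scatterer is $1+V/\omega$. It may be anisotropic, gyrotropic or bianisotropic.

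(iii) For elastic waves, $L=\mu q^2+(\lambda+\mu){\bf qq}-\rho\omega^2$. There are two branches, with $\Pi_P={\bf qq}/\rho\omega^2$ and $\Pi_S=(\kappa_S^2-{\bf qq})/\rho\omega^2$. The vector $B{\bf u}$ consists of ${\bf u}$ and the symmetric part of ${\bf qu}$. The matrix $V$ has the diagonal blocks $\omega^2\delta\rho$ and $-\delta c$, where $\delta c$ is an arbitrary contrast of the stiffness tensor.

Let $g_\alpha=e^{i\kappa_\alpha r}/4\pi r$, and let $\Gamma_Df$ be the restriction to $D$ of $\sum_\alpha P_\alpha(-i\nabla)(g_\alpha*\chi f)$. The operator $\Gamma_D$ is bounded on $L^2(D)^N$, because its symbol is a bounded function plus a compactly supported distribution. The transfer operator and its matrix are
\begin{equation}
t=V(1-\Gamma_DV)^{-1},\qquad
t_{\bf kk'}=\langle e^{-i{\bf kr}}\,t\,e^{i{\bf k'r}}\rangle .
\end{equation}
We assume that the scattering problem is well posed, so that this inverse exists and is bounded. Then $t_{\bf kk'}$ is an entire function of both momenta. The matrix defined in Ref.~\cite{PL} corresponds to $(2\pi)^{-3}B^T({\bf k})t_{\bf kk'}B({\bf k'})$.

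Equation (\ref{host}) implies $L\Pi_\alpha=\Pi_\alpha L=0$ on the shell $q^2=\kappa_\alpha^2$. Thus $P_\alpha$ selects the physical polarizations, and the on-shell amplitude is
\begin{equation}
T^{\alpha\beta}({\bf p},{\bf p'})=P_\alpha({\bf p})\,t_{\bf pp'}\,P_\beta({\bf p'}),\qquad
p^2=\kappa_\alpha^2,\quad p'^2=\kappa_\beta^2 .
\end{equation}
We also need the form factor $\Phi({\bf q})=\langle e^{-i{\bf qr}}\rangle$ and the rational matrix
\begin{equation}
\tau({\bf k})=[1-V\Gamma({\bf k})]^{-1}V=V[1-\Gamma({\bf k})V]^{-1}.
\end{equation}
The zeros of $\det(1-V\Gamma)$ give the dispersion law of the material, and we assume that this determinant does not vanish identically. Below, ${\bf k}$ and ${\bf k'}$ are real and avoid these zeros and the host shells. The excluded values are recovered by continuity.

The scalar function
\begin{equation}
H^\alpha_{\bf k}({\bf r})=e^{i{\bf kr}}-(k^2-\kappa_\alpha^2)\int_Dg_\alpha({\bf r}-{\bf r'})e^{i{\bf kr'}}d{\bf r'}
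\label{H}
\end{equation}
obeys $(\triangle+\kappa_\alpha^2)H^\alpha_{\bf k}=0$ in $D$. From it we build two matrix fields, which depend only on the shape and the host:
\begin{equation}
W_{\bf k}=\sum_\alpha\frac{P_\alpha(-i\nabla)H^\alpha_{\bf k}}{k^2-\kappa_\alpha^2},\qquad
\widetilde W_{\bf k}=\sum_\alpha\frac{P_\alpha(i\nabla)H^\alpha_{-{\bf k}}}{k^2-\kappa_\alpha^2}.
\label{W}
\end{equation}
With $\hat f({\bf k})=\langle e^{-i{\bf kr}}f\rangle$, these definitions give
\begin{equation}
\Gamma_De^{i{\bf kr}}=\Gamma({\bf k})e^{i{\bf kr}}-W_{\bf k},\qquad
\langle e^{-i{\bf kr}}\Gamma_Df\rangle=\Gamma({\bf k})\hat f({\bf k})-\langle\widetilde W_{\bf k}f\rangle .
\label{split}
\end{equation}
The second relation follows by integration by parts for smooth $f$ with support in $D$. Since $\Gamma_D$ is bounded, both fields are square integrable and the relation extends to all $f\in L^2(D)^N$.

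We insert the second relation into $t=V+V\Gamma_Dt$ and the first into $t=V+t\Gamma_DV$. Because $V$ is constant, the terms containing $\Gamma({\bf k})$ can be moved to the left-hand sides, and we obtain
\begin{equation}
t_{\bf kk'}=\tau({\bf k})\left[\Phi({\bf k}-{\bf k'})-\langle\widetilde W_{\bf k}\,t\,e^{i{\bf k'r}}\rangle\right],\qquad
t\,e^{i{\bf k'r}}=\left[e^{i{\bf k'r}}-tW_{\bf k'}\right]\tau({\bf k'}).
\end{equation}
Substitution of the second equation into the first yields
\begin{equation}
t_{\bf kk'}=\tau({\bf k})\Phi({\bf k}-{\bf k'})
+\tau({\bf k})\left[\langle\widetilde W_{\bf k}\,t\,W_{\bf k'}\rangle-\langle\widetilde W_{\bf k}e^{i{\bf k'r}}\rangle\right]\tau({\bf k'}).
\label{main}
\end{equation}

It remains to show that the term containing $t$ involves only on-shell amplitudes. Let $f\in L^2(D)^N$ satisfy $P_\alpha({\bf p})\hat f({\bf p})=0$ on every real shell. Outside the scatterer $P_\alpha(-i\nabla)(g_\alpha*\chi f)$ is an outgoing solution of the Helmholtz equation. Its far-zone amplitude is $P_\alpha(\kappa_\alpha\hat{\bf r})\hat f(\kappa_\alpha\hat{\bf r})/4\pi=0$. By Rellich's lemma \cite{Colton} such a solution vanishes outside a ball, and by analyticity it vanishes in the whole exterior. The field radiated by $f$ is therefore confined to $D$, and its Fourier transform $\Gamma({\bf k})\hat f({\bf k})$ equals $\langle e^{-i{\bf kr}}\Gamma_Df\rangle$. Equation (\ref{split}) then gives $\langle\widetilde W_{\bf k}f\rangle=0$.

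Since this holds for every such $f$, the rows of $\widetilde W_{\bf k}$ lie in the closed span of the rows of the on-shell waves $P_\alpha({\bf p})e^{-i{\bf pr}}$. The transposed argument places the columns of $W_{\bf k}$ in the closed span of the columns of $P_\alpha({\bf p})e^{i{\bf pr}}$. We apply the Gram-Schmidt procedure on $D$ to dense sequences of these waves and obtain orthonormal rows $\tilde\phi_i$ and columns $\phi_j$. The boundedness of $t$ gives
\begin{equation}
\langle\widetilde W_{\bf k}\,t\,W_{\bf k'}\rangle=\lim_{M\to\infty}\sum_{i,j\le M}
\langle\widetilde W_{\bf k}\tilde\phi_i^\dagger\rangle\,\langle\tilde\phi_i\,t\,\phi_j\rangle\,\langle\phi_j^\dagger W_{\bf k'}\rangle .
\label{GS}
\end{equation}
Each $\langle\tilde\phi_i\,t\,\phi_j\rangle$ is a finite linear combination of entries of $T^{\alpha\beta}$ at real momenta.

Equations (\ref{main}) and (\ref{GS}) give the off-shell matrix for any shape. Apart from the on-shell amplitude, the material enters only through $\tau$. For a general shape we have no estimate of the rate of convergence in Eq.~(\ref{GS}). For an ellipsoid the limit can be avoided.

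\section{transfer matrix of an ellipsoid}

Let $D=\{A{\bf y}:|{\bf y}|<1\}$, where $A$ is symmetric and positive definite, and let $a$ be the largest semiaxis. Then
\[
\Phi({\bf q})=4\pi\det A\,\frac{\sin z-z\cos z}{z^3},\qquad z^2=(A{\bf q})^2 .
\]
We drop the index $\alpha$ and calculate the integral in Eq.~(\ref{H}), which we call $U({\bf r})$. For ${\rm Im}\,\kappa^2>0$ it is given by the absolutely convergent Fourier integral
\[
U({\bf r})=\int\frac{d{\bf q}}{(2\pi)^3}\,\frac{\Phi({\bf q})\,e^{i({\bf k}+{\bf q}){\bf r}}}{({\bf k}+{\bf q})^2-\kappa^2}.
\]
We put ${\bf q}=x{\bf n}$ with $|{\bf n}|=1$ and $-\infty<x<\infty$, which covers the space twice. We write $b=|A{\bf n}|$ and use
\[
2i(\sin z-z\cos z)=w(z)-w(-z),\qquad w(z)\equiv(1-iz)e^{iz}.
\]
The two terms contribute equally, as the change $(x,{\bf n})\to(-x,-{\bf n})$ shows. Hence
\begin{equation}
U({\bf r})=\frac{\det A}{4\pi^2i}\int\frac{d{\bf n}}{b^3}\;{\rm P}\!\!\int_{-\infty}^{\infty}\frac{dx}{x}\,
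\frac{w(xb)\,e^{i({\bf k}+x{\bf n}){\bf r}}}{({\bf k}+x{\bf n})^2-\kappa^2}.
\label{radial}
\end{equation}
For ${\bf r}\in D$ we have $b+{\bf nr}>0$, so the contour can be closed in the upper half-plane.

The map ${\bf n}\to A{\bf n}/b$ of the unit sphere has the Jacobian $\det A/b^3$, so that $\int\det A\,d{\bf n}/4\pi b^3=1$. The half-residue at $x=0$ therefore contributes $e^{i{\bf kr}}/(k^2-\kappa^2)$. The only other pole inside the contour is at $x=s$, where
\begin{equation}
R=\sqrt{\kappa^2-k^2+({\bf kn})^2},\qquad s=R-{\bf kn},\qquad{\bf p}={\bf k}+s{\bf n},
\label{p}
\end{equation}
and ${\rm Im}\,R>0$. The derivative of the quadratic denominator at this pole is $2R$, and $s(R+{\bf kn})=\kappa^2-k^2$. Comparing the result with Eq.~(\ref{H}), we find
\begin{equation}
H_{\bf k}({\bf r})=\int d\nu_{\bf k}\,e^{i{\bf pr}},\qquad
d\nu_{\bf k}=\frac{\det A}{4\pi b^3}\left(1+\frac{\bf kn}{R}\right)w(sb)\,d{\bf n}.
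\label{nu}
\end{equation}
We now let ${\rm Im}\,\kappa^2\to0$ at fixed ${\rm Re}\,\kappa^2\ne k^2$. The factor $|R|^{-1}$ is bounded by its limiting value, which has at most an inverse square-root singularity. By dominated convergence Eq.~(\ref{nu}) holds for real $\kappa$, with $R$ positive or positive imaginary.

The vector ${\bf p}$ lies on the shell $p^2=\kappa^2$. It is obtained from ${\bf k}$ by Snell's law at the tangent plane with normal ${\bf n}$. Central symmetry gives $H_{-{\bf k}}({\bf r})=H_{\bf k}(-{\bf r})$. In both of Eqs.~(\ref{W}) the differential operators thus become $P_\alpha({\bf p})$ under the integral, and Eq.~(\ref{main}) takes the form
\begin{align}
t_{\bf kk'}={}&\tau({\bf k})\Phi({\bf k}-{\bf k'})
-\sum_\alpha\frac{\tau({\bf k})}{k^2-\kappa_\alpha^2}\left[\int d\nu^\alpha_{\bf k}\,P_\alpha({\bf p})\Phi({\bf p}-{\bf k'})\right]\tau({\bf k'})\nonumber\\
&+\sum_{\alpha,\beta}\frac{\tau({\bf k})}{k^2-\kappa_\alpha^2}
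\left[\iint d\nu^\alpha_{\bf k}\,d\nu^\beta_{\bf k'}\,T^{\alpha\beta}({\bf p},{\bf p'})\right]
\frac{\tau({\bf k'})}{k'^2-\kappa_\beta^2}.
\label{ell}
\end{align}
This is the exact off-shell matrix of an ellipsoid. There is no restriction on its size, aspect ratios, contrast or anisotropy.

For $k<\kappa$ the vector ${\bf p}=\kappa\hat{\bf p}$ is real and covers the shell once. The solid angles are related by $d{\bf n}=\kappa R\,d\hat{\bf p}/s^2$, so that
\begin{equation}
d\nu_{\bf k}=(\kappa^2-k^2)\,\frac{\kappa\det A}{4\pi}\,\frac{w(Q)}{Q^3}\,d\hat{\bf p},\qquad Q=|A({\bf p}-{\bf k})| .
\label{Poisson}
\end{equation}
For $k>\kappa$ some of the vectors ${\bf p}$ are complex, but amplitudes at real momenta still suffice. Let $Y_{lm}$ be real spherical harmonics, continued to complex unit vectors as polynomials. We insert the expansion
\begin{equation}
e^{i{\bf pr}}=4\pi\sum_{l,m}i^lj_l(\kappa r)Y_{lm}(\hat{\bf r})Y_{lm}({\bf p}/\kappa)
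\label{plane}
\end{equation}
into Eq.~(\ref{nu}) before applying $P_\alpha(\mp i\nabla)$. The double integral in Eq.~(\ref{ell}) becomes
\begin{equation}
\sum_{lm,l'm'}c^\alpha_{lm}({\bf k})\,T^{\alpha\beta}_{lm,l'm'}\,c^\beta_{l'm'}({\bf k'}),\qquad
c^\alpha_{lm}({\bf k})=\int d\nu^\alpha_{\bf k}\,Y_{lm}({\bf p}/\kappa_\alpha).
\label{series}
\end{equation}
Here $T^{\alpha\beta}_{lm,l'm'}$ are the spherical-harmonic coefficients of the amplitude on the real shells.

To justify this step, let $\bar k$ be the largest of $k$, $k'$ and the $\kappa_\alpha$. By Eq.~(\ref{p}), a complex ${\bf p}$ has the form $\kappa({\bf n}_\perp\cosh\zeta+i{\bf n}\sinh\zeta)$, where ${\bf n}_\perp$ is a unit vector normal to ${\bf n}$ and $\kappa\cosh\zeta\le\bar k$. The number ${\bf p}\hat{\bf r}/\kappa$ then lies in the ellipse with semiaxes $\cosh\zeta$ and $\sinh\zeta$. By Bernstein's inequality \cite{Lorentz}, a polynomial of degree $l$ bounded by one on $[-1,1]$ is bounded in this ellipse by $e^{l\zeta}\le(2\bar k/\kappa)^l$. We apply this to the Legendre polynomial and use $|j_l(z)|\le z^l/(2l+1)!!$. The term of degree $l\ge1$ in Eq.~(\ref{plane}) is then at most $2(\bar kr)^l/(l-1)!$, for real as well as complex ${\bf p}$.

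The remainder of Eq.~(\ref{plane}) solves the Helmholtz equation, so its derivatives in $D$ are bounded by a constant times its maximum in the ball $r\le2a$. Moreover, $t$ is bounded and the measures $\nu$ are finite. Truncating Eq.~(\ref{series}) at $l,l'\le l_0$ therefore causes an error
\begin{equation}
O\!\left[(2\bar ka)^{l_0}/l_0!\right],\qquad l_0\to\infty ,
\end{equation}
for every ellipsoid and every fixed pair of momenta.

For a sphere, the partial-wave expansion of $g$ and Lommel's integral evaluate Eq.~(\ref{H}) directly. They give $c_{lm}({\bf k})=c_l(k)Y_{lm}(\hat{\bf k})$, with
\begin{equation}
c_l(k)=-i\kappa a^2\left[j_l(ka)\,\partial_ah_l(\kappa a)-h_l(\kappa a)\,\partial_aj_l(ka)\right],
\end{equation}
where $h_l$ is the outgoing spherical Hankel function. These coefficients apply to a sphere of any material, whether or not its wave equation separates. In the scalar case we write $t_{\bf kk'}=(4\pi)^2\sum Y_{lm}(\hat{\bf k})t_l(k,k')Y_{lm}(\hat{\bf k}')$, and Eq.~(\ref{ell}) reduces to
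\begin{equation}
t_l(k,k')=V\,\frac{k^2-\omega^2}{k^2-\Omega^2}\,I_l(k,k')
+V^2c_l(k)\,\frac{t_l(\omega,\omega)c_l(k')-(k'^2-\omega^2)I_l(\omega,k')}{(k^2-\Omega^2)(k'^2-\Omega^2)} .
\end{equation}
Here $I_l(k,k')=\int_0^aj_l(kr)j_l(k'r)r^2dr$ is Lommel's integral. This is the case treated in Refs.~\cite{PL,LR}. As a check, the absence of a pole at $k'=\Omega$ requires $t_l(\omega,\omega)=VI_l(\omega,\Omega)/c_l(\Omega)$, which is the standard partial amplitude.

\section{transfer matrix of an elastic sphere}

Consider an isotropic sphere with parameters $\lambda_1,\mu_1,\rho_1$ in a host with parameters $\lambda_0,\mu_0,\rho_0$. Here the forced wave is most easily separated in each partial wave. With $\Lambda^2=l(l+1)$, we use the orthonormal vector harmonics
\[
{\bf Y}^1=\hat{\bf r}Y_{lm},\qquad{\bf Y}^2=r\nabla Y_{lm}/\Lambda,\qquad{\bf Y}^3=\hat{\bf r}\times{\bf Y}^2 .
\]
For $l=0$ only the first is present. The integrals $(4\pi)^{-1}\int{\bf Y}^\sigma(\hat{\bf k})e^{i{\bf kr}}d\hat{\bf k}$ equal $i^{l-1}{\bf v}^1$, $i^{l-1}{\bf v}^2$ and $i^l{\bf v}^3$, where
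\[
{\bf v}^1=k^{-1}\nabla[j_l(kr)Y_{lm}],\qquad{\bf v}^3=j_l(kr){\bf Y}^3,\qquad{\bf v}^2=-k^{-1}\nabla\times{\bf v}^3 .
\]
Parity decouples $\sigma=3$ from $\sigma=1,2$, so the phases cancel and
\begin{equation}
B^T({\bf k})t_{\bf kk'}B({\bf k'})=(4\pi)^2\sum_{lm\sigma\sigma'}{\bf Y}^\sigma_{lm}(\hat{\bf k})\,t_l^{\sigma\sigma'}(k,k')\,{\bf Y}^{\sigma'}_{lm}(\hat{\bf k}')^T .
\end{equation}
The coefficient $t_l^{\sigma\sigma'}$ is the matrix element between ${\bf v}={\bf v}^\sigma$ at $k$ and ${\bf v}'={\bf v}^{\sigma'}$ at $k'$. From now on a prime marks quantities belonging to ${\bf v}'$.

The field ${\bf v}$ is an eigenfunction of the wave operator $L_i$ of medium $i=0,1$. The eigenvalue is $\ell_i=(\lambda_i+2\mu_i)k^2-\rho_i\omega^2$ for $\sigma=1$ and $\ell_i=\mu_ik^2-\rho_i\omega^2$ otherwise. Let ${\bf u}$ be the displacement of ${\bf v}$ at $r=a$, and let ${\bf f}_i$ be its traction calculated with the moduli of medium $i$. With $z=ka$ and $\varphi=j_l(z)$, their components in the basis ${\bf Y}^1,{\bf Y}^2,{\bf Y}^3$ are
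\begin{equation}
\begin{array}{lll}
\sigma=1:\ &{\bf u}=(\varphi_z,\ \Lambda\varphi/z,\ 0),&{\bf f}_i=k\big(2\mu_i\varphi_{zz}-\lambda_i\varphi,\ 2\mu_i\Lambda(\varphi/z)_z,\ 0\big),\\
\sigma=2:&{\bf u}=(\Lambda\varphi/z,\ \varphi_z+\varphi/z,\ 0),\ &{\bf f}_i=\mu_ik\big(2\Lambda(\varphi/z)_z,\ \varphi_{zz}+(\Lambda^2-2)\varphi/z^2,\ 0\big),\\
\sigma=3:&{\bf u}=(0,\ 0,\ \varphi),&{\bf f}_i=\mu_ik\big(0,\ 0,\ \varphi_z-\varphi/z\big).
\end{array}
\label{table}
\end{equation}
The impedance matrices $Z_i$ \cite{Norris} are defined by ${\bf f}_i=Z_i{\bf u}$ for the three lines of Eq.~(\ref{table}), each taken at the wave number for which $\ell_i=0$. One uses $\varphi=j_l$ for $Z_1$ and $\varphi=h_l$ for $Z_0$. Thus each $Z_i$ is the matrix of the three tractions times the inverse of the matrix of the three displacements. By Betti's identity it is symmetric. At the isolated parameter values where $Z_1$ does not exist, the result below is understood as a limit.

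We introduce the bilinear forms
\[
{\cal E}_i({\bf v},{\bf w})=\left\langle\lambda_i\,{\rm div}\,{\bf v}\;{\rm div}\,{\bf w}+2\mu_i\nabla^s{\bf v}:\nabla^s{\bf w}-\rho_i\omega^2{\bf v}\cdot{\bf w}\right\rangle ,
\]
where $\nabla^s$ is the symmetric gradient. Integration by parts in either argument gives
\[
{\cal E}_i({\bf v},{\bf v}')=\ell_i\langle{\bf v}\cdot{\bf v}'\rangle+a^2{\bf f}_i\cdot{\bf u}'=\ell_i'\langle{\bf v}\cdot{\bf v}'\rangle+a^2{\bf u}\cdot{\bf f}_i' .
\]
Eliminating the volume integral, we get
\begin{equation}
E_i\equiv{\cal E}_i({\bf v},{\bf v}')=a^2\,\frac{\ell_i\,{\bf u}\cdot{\bf f}_i'-\ell_i'\,{\bf f}_i\cdot{\bf u}'}{\ell_i-\ell_i'},
\label{E}
\end{equation}
where a limit is taken if $\ell_i=\ell_i'$. We also define
\begin{equation}
\eta=\frac{\ell_0-\ell_1}{\ell_1},\qquad
\boldsymbol\xi={\bf f}_1-{\bf f}_0+\eta\,({\bf f}_1-Z_1{\bf u}).
\label{xi}
\end{equation}

By the definition of $t$, the required element is $({\cal E}_0-{\cal E}_1)({\bf v},{\bf v}'+\boldsymbol\psi)$, where $\boldsymbol\psi$ is the field scattered from ${\bf v}'$. This field is continuous at $r=a$ and is an outgoing host wave outside. Inside it obeys $L_1\boldsymbol\psi=(\ell_0'-\ell_1')\,{\bf v}'$. Its inner traction exceeds its outer traction by ${\bf f}_0'-{\bf f}_1'$.

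It follows that $\boldsymbol\psi-\eta'{\bf v}'$ is a source-free wave in the sphere. If ${\bf y}$ is the surface value of $\boldsymbol\psi$, the traction condition reads
\[
\eta'{\bf f}_1'+Z_1({\bf y}-\eta'{\bf u}')-Z_0{\bf y}={\bf f}_0'-{\bf f}_1' ,
\]
and hence ${\bf y}=-(Z_1-Z_0)^{-1}\boldsymbol\xi'$. Two more integrations by parts give
\begin{align*}
{\cal E}_i({\bf v},\boldsymbol\psi)&=\ell_i\langle{\bf v}\cdot\boldsymbol\psi\rangle+a^2{\bf f}_i\cdot{\bf y},\\
{\cal E}_1({\bf v},\boldsymbol\psi)&=\eta'E_1+a^2{\bf u}\cdot Z_1({\bf y}-\eta'{\bf u}').
\end{align*}
Eliminating $\langle{\bf v}\cdot\boldsymbol\psi\rangle$, we find $({\cal E}_0-{\cal E}_1)({\bf v},\boldsymbol\psi)=\eta\eta'(E_1-a^2{\bf u}\cdot Z_1{\bf u}')-a^2\boldsymbol\xi\cdot{\bf y}$. Therefore
\begin{equation}
t_l^{\sigma\sigma'}(k,k')=E_0-E_1+\eta\eta'\left(E_1-a^2{\bf u}\cdot Z_1{\bf u}'\right)
+a^2\,\boldsymbol\xi\cdot(Z_1-Z_0)^{-1}\boldsymbol\xi' .
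\label{elastic}
\end{equation}
Equations (\ref{table})--(\ref{elastic}) give the off-shell matrix for arbitrary contrasts of the density and both Lam\'e constants, including conversion between $P$ and $S$ waves. They contain only Bessel functions and inverses of matrices of order at most two. The expression has the structure of Krein's resolvent formula. The difference $E_0-E_1$ is the Born term, and the resonances are the zeros of $\det(Z_1-Z_0)$. Reciprocity, $t_l^{\sigma\sigma'}(k,k')=t_l^{\sigma'\sigma}(k',k)$, is manifest.

\section{Rayleigh limit}

Long waves provide checks of both calculations. At ${\bf k}=0$ we have $s=R=\kappa$ in Eq.~(\ref{nu}). Using $w(z)=1+z^2/2+O(z^3)$ and letting $\kappa\to0$, we obtain
\[
U({\bf r})\to\frac{\det A}{8\pi}\int\frac{b^2-({\bf nr})^2}{b^3}\,d{\bf n}.
\]
This is the classical quadratic potential inside an ellipsoid, on which Eshelby's solution rests \cite{Eshelby}.

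In Eq.~(\ref{elastic}) one can let $\omega\to0$ without assuming that $ka$ and $k'a$ are small. Consider $l=0$. We write $M_i=\lambda_i+2\mu_i$ and $K_i=\lambda_i+2\mu_i/3$, denote the contrasts by $\delta M=M_1-M_0$ and $\delta K=K_1-K_0$, and put $J=j_1(ka)j_1(k'a)$. In this limit
\begin{gather*}
Z_1=3K_1/a,\qquad Z_0=-4\mu_0/a,\qquad\eta=-\delta M/M_1,\\
\xi=-3\,\delta K\,j_1(ka)/a,\qquad E_i=M_ikk'I_0(k,k')-4\mu_iaJ .
\end{gather*}
Equation (\ref{elastic}) then yields
\begin{equation}
t_0^{11}(k,k')=-\frac{9aM_0\,\delta K}{3K_1+4\mu_0}\,J-\frac{M_0\,\delta M}{M_1}\left[kk'I_0(k,k')-3aJ\right].
\end{equation}
For $ka,k'a\ll1$ the bracket vanishes to leading order. The first term reproduces Eshelby's bulk polarizability per unit volume, $\delta K(3K_0+4\mu_0)/(3K_1+4\mu_0)$. At $ka\sim1$ the second term is of the same order as the first. It depends on the shear modulus of the sphere, which does not appear in the monopole Rayleigh amplitude.

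\section{Derivatives of the t matrix}

Transport theory needs the first derivatives of $t_{\bf kk'}$ at the mass shell. We calculate them for scalar waves with $V=\varepsilon\omega^2\ne0$ and an arbitrary ellipsoid. Let $F({\bf k})=t_{\bf kk'}$ at fixed ${\bf k'}$. The equation $t=V+V\Gamma_Dt$, together with Eqs.~(\ref{split}) and (\ref{nu}), gives
\begin{equation}
\frac{F({\bf k})}{V}-\Phi({\bf k}-{\bf k'})=\frac{F({\bf k})-\int d\nu_{\bf k}F({\bf p})}{k^2-\omega^2}.
\label{half}
\end{equation}
Take $k<\omega$, and let $d\nu^0$ be the measure $d\nu_{\bf k}$ without the factor $w$. Since ${\bf kn}/R$ is odd in ${\bf n}$, we have $\int d\nu^0=1$. Since $({\bf p}-{\bf k})(1+{\bf kn}/R)=(\omega^2-k^2){\bf n}/R$ is also odd, we have $\int({\bf p}-{\bf k})\,d\nu^0=0$. By Eq.~(\ref{Poisson}), the right-hand side of Eq.~(\ref{half}) therefore equals
\begin{equation}
\frac{\omega\det A}{4\pi}\int\frac{w(Q)F({\bf p})-F({\bf k})-({\bf p}-{\bf k})\cdot\nabla F({\bf k})}{Q^3}\,d\hat{\bf p}.
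\label{sub}
\end{equation}
The numerator is $O(|{\bf p}-{\bf k}|^2)$. When ${\bf k}$ tends radially to a point ${\bf k}_0$ of the shell, $|{\bf p}-{\bf k}|\ge|{\bf p}-{\bf k}_0|/2$. The integrand is thus dominated by a multiple of $|{\bf p}-{\bf k}_0|^{-1}$, and Eq.~(\ref{sub}) remains valid at $k=\omega$.

On the shell we separate the gradient term, defining principal values by removing the region $Q<\delta$ and letting $\delta\to0$. The shell is now covered by the hemisphere ${\bf kn}<0$, on which $s=2R=-2{\bf kn}$ and $d\hat{\bf p}=2s\,d{\bf n}/\omega$. The resulting integrand is even in ${\bf n}$, so it can be extended to the whole sphere. We substitute ${\bf y}=A{\bf n}/b$ and put ${\bf e}=A^{-1}{\bf k}$, which gives
\[
\frac{\omega\det A}{4\pi}\,{\rm P}\!\!\int\frac{{\bf p}-{\bf k}}{Q^3}\,d\hat{\bf p}
=-\frac{1}{8\pi}A^{-1}\,{\rm P}\!\!\int\frac{{\bf y}\,d{\bf y}}{{\bf e}\cdot{\bf y}}
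=-\frac{A^{-2}{\bf k}}{2\,{\bf k}\cdot A^{-2}{\bf k}} .
\]
The band removed around the equator ${\bf e}\cdot{\bf y}=0$ is symmetric up to $O(\delta^2)$. The middle integral is therefore an ordinary principal value, equal to $4\pi{\bf e}/|{\bf e}|^2$. For $k=\omega$ we arrive at
\begin{equation}
\frac{(A^{-2}{\bf k})\cdot\nabla_{\bf k}\,t_{\bf kk'}}{2\,{\bf k}\cdot A^{-2}{\bf k}}
=\frac{t_{\bf kk'}}{V}-\Phi({\bf k}-{\bf k'})
-\frac{\omega\det A}{4\pi}\,{\rm P}\!\!\int\frac{w(Q)\,t_{\bf pk'}-t_{\bf kk'}}{Q^3}\,d\hat{\bf p}.
\label{der}
\end{equation}
For a sphere the left-hand side is $\partial t_{\bf kk'}/\partial k^2$.

When $k'=\omega$, the right-hand side of Eq.~(\ref{der}) contains only the far-zone amplitude in real directions at one frequency. The vector $A^{-2}{\bf k}$ is never tangent to the shell, and the tangential derivatives are themselves on-shell data, so Eq.~(\ref{der}) fixes the whole gradient. The gradient in ${\bf k'}$ follows from $t_{\bf kk'}=t_{-{\bf k'},-{\bf k}}$. The partial derivative in $\omega$ follows from the chain rule,
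\[
\omega\,\frac{\partial t}{\partial\omega}=\omega\,\frac{dt}{d\omega}-{\bf k}\cdot\nabla_{\bf k}t-{\bf k'}\cdot\nabla_{\bf k'}t ,
\]
where $d/d\omega$ is taken along the shell at fixed directions. The corresponding identities of Ref.~\cite{PL} require the off-on-shell matrix at all momenta. Here the on-shell amplitude is sufficient, and the scatterer may be any ellipsoid.

\end{document}
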